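\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of faithfulness of the lifting]{A short proof of faithfulness of the lifting for Hopf algebras and fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

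\begin{abstract}
Etingof proved that two semisimple cosemisimple Hopf algebras, or two separable (braided, symmetric) fusion categories, in characteristic $p$ are determined by their lifts to characteristic zero, and that every isomorphism between the lifts comes from characteristic $p$. We give a short proof of this theorem and of its analog for tensor functors. In place of invariant theory over the Witt vectors, it uses the Smith normal form of a matrix. Halfway between two integral forms of a structure lies a third one whose reduction is graded, and a nontrivial grading is ruled out by the absence of derivations.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ whose characteristic $p$ is positive. We write $W$ for the ring of Witt vectors of $k$, and $\Kb$ for an algebraic closure of $K=W[1/p]$. By \cite{EG}, Theorems 2.1 and 2.2, a semisimple cosemisimple Hopf algebra $H$ over $k$ is the reduction of an essentially unique Hopf algebra $\widetilde H$, free over $W$, and homomorphisms lift uniquely. By \cite{ENO}, Theorem 9.3 and Corollary 9.4, (braided, symmetric) fusion categories which are \emph{separable}, i.e., have nonzero global dimension, also have essentially unique lifts to $W$, and so do (braided) tensor functors between them. A tilde will always denote the lift to $W$, and a hat its base change to $\Kb$.

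That $H$ can be recovered from $\widehat H$, and a category $\C$ from $\widehat\C$, was asserted in \cite{ENO}, Subsection 9.3. Etingof \cite{E} found a gap in that argument and proved a stronger statement: every isomorphism between lifts of Hopf algebras or of tensor functors is itself a lift, and every equivalence between lifts of categories is isomorphic to a lift (\cite{E}, Theorems 3.1, 3.3, 4.1, 4.6, 4.9). His proof, the only one we know of, has two stages. First, the structures are shown to form closed orbits of a reductive group, and these are separated by invariants defined over $W$, using Haboush's theorem \cite{Ha} and its versions over a ring \cite{Se}, \cite{FK}. Second, powers of the invariants of the finite automorphism group are lifted to $W$, which yields integral equations for the matrix entries of an automorphism.

The purpose of this paper is to prove the same theorems by linear algebra, with a single argument in place of both stages. Here is the idea for Hopf algebras. Let $A$ and $B$ be forms of $\widehat H$ over the ring of integers of $\Kb$. Choose a basis $e_\alpha$ of $A$ such that suitable multiples $t_\alpha e_\alpha$ form a basis of $B$. In the basis $\sqrt{t_\alpha}\,e_\alpha$, each structure constant is the geometric mean of its values in the other two bases. So it is integral, and it is a unit only if both values are units. The new basis therefore spans a third form, whose reduction is graded by the valuations of the $t_\alpha$. This reduction is again semisimple and cosemisimple. Thus it has no derivations, and hence no nontrivial grading, so $A=B$.

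We use no invariants, no closedness of orbits, and no finiteness of automorphism groups. The substantial input is the absence of infinitesimal automorphisms. This is the low degree part of the vanishing theorems by which the lifts are constructed, and it is an input to \cite{E} as well.

The method has well known antecedents. Diagonalizing an element of $G(K)$ by elements of $G(W)$, in order to produce a one-parameter subgroup, is the main step in Mumford's proof of the numerical criterion of stability (\cite{MFK}, Chapter 2; see also \cite{AHH2}). The same device underlies the separatedness criteria of \cite{He} and \cite{AHH1}, and Proposition \ref{integral} below is an elementary statement of that kind. Our third form is the midpoint of a geodesic in the Bruhat--Tits building; see \cite{SW} for the use of the building in the study of models of hypersurfaces. For fusion categories, the closest relative is Reutter's proof of the uniqueness of unitary structure \cite{R}, in which the polar decomposition plays the role of the Smith normal form. The description of our structures by vectors in representations is taken from \cite{ENO} and \cite{E}.

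Section 2 contains the linear algebra. It is applied to Hopf algebras in Section 3, and to fusion categories and tensor functors in Section 4.

\section{Auxiliary results from linear algebra}

\subsection{Good orbits}\label{setting}

Let $\nu:\Kb^\times\to\mathbb Q$ be the $p$-adic valuation, which is surjective, and let $O\subset\Kb$ be its valuation ring. The residue field of $O$ is $k$. A vector $v$ is called \emph{integral} if its coordinates lie in $O$, and then $v^0$ denotes its reduction to $k$.

Let $G$ be a finite product of general linear groups, viewed as a group of block diagonal $N\times N$ matrices. Let $\g$ be the Lie algebra of such matrices over $k$. Let $V$ be a finite direct sum of tensor products of the defining representations of the factors of $G$ and their duals, with its standard basis. The $j$-th coordinate on $V$ has a weight $\chi_j\in\mathbb Z^N$, written as a row. A diagonal element $t\in G$ multiplies this coordinate by $t^{\chi_j}=\prod_\alpha t_\alpha^{\chi_{j\alpha}}$, and a diagonal element $x\in\g$, regarded as a column in $k^N$, multiplies it by $\chi_jx$.

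For categories we must allow some scalar matrices to act trivially. So fix an integer $N\times r$ matrix $P$, and for invertible scalars $z=(z_1,\dots,z_r)$ let $z^P$ be the diagonal matrix with entries $\prod_i z_i^{P_{\alpha i}}$. We assume that $z^P$ is always central in $G$ and acts trivially on $V$; the latter means that $\chi_jP=0$ for all $j$. Put
$$
Z=\{z^P: z\in(\Kb^\times)^r\}\subset G(\Kb),\qquad \z=Pk^r\subset\g .
$$
For Hopf algebras and tensor functors we will have $r=0$, so $Z=1$ and $\z=0$.

\begin{definition}
An orbit of $G(\Kb)$ in $V(\Kb)$ is \emph{good} if for every integral point $u$ of this orbit, the annihilator of $u^0$ in $\g$ is $\z$.
\end{definition}

\subsection{Integrality of isomorphisms}

\begin{proposition}\label{integral}
Let $v$ lie in a good orbit, and let $g\in G(\Kb)$. If $v$ and $gv$ are integral, then $g\in G(O)Z$.
\end{proposition}

\begin{proof}
Write $g=h_1th_2$ with $h_1,h_2\in G(O)$ and $t$ diagonal. (This is the Smith normal form: in each block, use an entry of least valuation to clear its row and column, and repeat.) Replacing $v$ by $h_2v$, we may assume that $g=t$. Let $w=(\nu(t_\alpha))\in\mathbb Q^N$.

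Choose a diagonal matrix $s$ with $s^2=t$, and put $u=sv$. Then
$$
u_j^2=v_j\cdot(tv)_j\quad\text{for every } j.
$$
Hence $u$ is integral. Moreover, if $u_j^0\ne0$, then both $v_j$ and $(tv)_j=t^{\chi_j}v_j$ are units, so $\chi_jw=0$.

Let $M$ be the integer matrix whose rows are the weights $\chi_j$ with $u_j^0\neq0$. Then $Mw=0$ and $MP=0$. The kernel of $M$ on $k^N$ consists of the diagonal matrices annihilating $u^0$, so it equals $Pk^r$, as the orbit is good. The rank of an integer matrix over $k$ is at most its rank over $\mathbb Q$. Therefore
$$
\dim\Ker_{\mathbb Q}M\le\dim\Ker_kM=\rank_kP\le\rank_{\mathbb Q}P .
$$
Thus $\Ker_{\mathbb Q}M=P\mathbb Q^r$, and $w=Pb$ for some $b\in\mathbb Q^r$. Choose $z_i\in\Kb^\times$ with $\nu(z_i)=b_i$. Then the diagonal entries of $t(z^P)^{-1}$ are units, i.e., $t\in G(O)Z$.
\end{proof}

\begin{remark}
It is not enough to assume the condition on annihilators for $v$ and $gv$ only. Let $GL(1)$ act on the plane with weights $1,-1$, and take $v=(1,p)$, $g=p$, so that $gv=(p,1)$. Both reductions have zero annihilator, but they are not conjugate. Here the midpoint $u=(\sqrt p,\sqrt p)$ reduces to zero.
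\end{remark}

\subsection{Descent to the Witt vectors}

Proposition \ref{integral} already allows one to reduce isomorphisms to $k$. To see that they are defined over $W$, we use the usual successive approximation (compare the proof of \cite{EG}, Theorem 2.2).

\begin{proposition}\label{main}
Let $v$ lie in a good orbit, and let $g\in G(\Kb)$. If $v$ and $gv$ belong to $V(W)$, then $g\in G(W)Z$.
\end{proposition}

\begin{proof}
By Proposition \ref{integral} we may assume that $g\in G(O_L)$, where $O_L$ is the ring of integers of a finite extension $L$ of $K$. Let $\pi$ be a uniformizer of $O_L$ and $e$ the ramification index. The ring $O_L$ is complete, with residue field $k$.

Lifting $g^0$ to $G(W)$, we find $h\in G(W)$ and $z\in(O_L^\times)^r$ such that
$$
g=hz^P(1+\pi^nx)
$$
with $n=1$ and $x$ a block diagonal matrix over $O_L$. It suffices to show that for any $n\geq 1$, we can pass from $n$ to $n+1$ without changing $h$ and $z$ modulo $\pi^n$. Indeed, in the limit we then get $g=hz^P$.

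If $e$ divides $n$, then $1+\pi^nx$ is congruent modulo $\pi^{n+1}$ to an element of $G(W)$, which we absorb into $h$. Suppose that $e$ does not divide $n$. Since $z^P$ acts trivially,
$$
h^{-1}gv-v\equiv\pi^n\,x\cdot v\pmod{\pi^{n+1}},
$$
where the dot denotes the Lie algebra action. The coordinates of the left side lie in $W$, so their $\pi$-adic orders are multiples of $e$. Being at least $n$, they are at least $n+1$. Hence $x^0\cdot v^0=0$, so $x^0=Pb^0$ for some $b\in O_L^r$. Now replace each $z_i$ by $z_i(1+\pi^nb_i)$.
\end{proof}

\section{Lifts of Hopf algebras}

\subsection{Derivations}

All Hopf algebras below are finite dimensional, and $S$ denotes the antipode. We use the following criterion (\cite{LR}; \cite{EG}, Corollary 3.2(i)):
\begin{itemize}
\item[$(*)$] A Hopf algebra over a field is semisimple and cosemisimple if and only if $S^2=1$ and its dimension is nonzero in that field.
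\end{itemize}
In this case the regular character divided by the dimension is an integral $\lambda$, i.e., $(\mathrm{id}\otimes\lambda)\Delta(x)=\lambda(x)1$ (\cite{LR}). Clearly $\lambda(1)=1$ and $\lambda(xy)=\lambda(yx)$.

The next lemma is known (\cite{St}; \cite{EG}, Theorem 1.1). We include a variant of the direct argument of \cite{EG}, Remark 1.4.

\begin{lemma}\label{der}
Let $H$ be a semisimple cosemisimple Hopf algebra over $k$. If $D:H\to H$ is both a derivation and a coderivation, then $D=0$.
\end{lemma}

\begin{proof}
As $H$ is semisimple, $D(x)=ax-xa$ for some $a\in H$. In Sweedler's notation, put
$$
\omega(x)=D(x_{(1)})S(x_{(2)})=\varepsilon(x)a-x_{(1)}aS(x_{(2)}).
$$
Since $\lambda$ is a trace and $S^2=1$, we have $\lambda\circ\omega=0$. Since $D$ is a coderivation,
$$
\Delta(\omega(x))=\omega(x)\otimes1+x_{(1)}S(x_{(3)})\otimes\omega(x_{(2)}).
$$
Applying $\mathrm{id}\otimes\lambda$ gives $0=\omega(x)$. Hence $D(x)=\omega(x_{(1)})x_{(2)}=0$.
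\end{proof}

\subsection{Faithfulness and integrality}

\begin{theorem}[\cite{E}, Theorems 3.1, 3.3]\label{hopf}
Suppose that the Hopf algebras $H_1,H_2$ over $k$ are semisimple and cosemisimple. Then every Hopf algebra isomorphism $g:\widehat H_1\to\widehat H_2$ satisfies $g(\widetilde H_1)=\widetilde H_2$, so it is the lift of an isomorphism $H_1\to H_2$. In particular, $\widehat H_1\cong\widehat H_2$ implies $H_1\cong H_2$, and lifting identifies $\Aut(H_1)$ with $\Aut(\widehat H_1)$.
\end{theorem}

\begin{proof}
Let $d$ be the common dimension, and choose $W$-bases of $\widetilde H_1$ and $\widetilde H_2$. Take $G=GL(d)$ and $r=0$, and let $V$ be the direct sum of the five tensor spaces containing the product, coproduct, unit, counit and antipode. Our two Hopf algebras give vectors $v_1,v_2\in V(W)$ with $gv_1=v_2$.

Both $H_1$ and $\widehat H_1$ are semisimple and cosemisimple (\cite{EG}, Theorem 2.1). So by $(*)$, $p$ does not divide $d$, and $S^2=1$ in $\widehat H_1$. Thus any integral point $u$ of the orbit of $v_1$ is a Hopf algebra over $O$ with $S^2=1$, and by $(*)$ its reduction $u^0$ is semisimple and cosemisimple. An element of $\g$ annihilating $u^0$ is a derivation and a coderivation, so it is zero by Lemma \ref{der}. Hence the orbit is good, and $g\in G(W)$ by Proposition \ref{main}.
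\end{proof}

\begin{remark}
The (quasi)triangular case follows. If $g$ takes one lifted $R$-matrix to the other, then $g^0$ does the same for their reductions.
\end{remark}

\subsection{Arbitrary homomorphisms}

As in \cite{E}, one can pass from isomorphisms to homomorphisms by considering the image.

\begin{corollary}[\cite{E}, Theorem 3.7]
For $H_1,H_2$ as above, every Hopf algebra map $\theta:\widehat H_1\to\widehat H_2$ takes $\widetilde H_1$ into $\widetilde H_2$, so it is the lift of a Hopf algebra map $H_1\to H_2$.
\end{corollary}

\begin{proof}
The algebras $K\otimes\widetilde H_1$ and $(K\otimes\widetilde H_2)^*$ are products of matrix algebras over $K$ (\cite{EG}, Theorem 2.1(ii)). So the ideal $\Ker\theta$ and the subcoalgebra $\Img\theta$ are defined over $K$. Therefore
$$
A_1=\widetilde H_1/(\widetilde H_1\cap\Ker\theta),\qquad A_2=\widetilde H_2\cap\Img\theta
$$
are Hopf algebras, free over $W$, and $\theta$ induces an isomorphism between them over $\Kb$. They satisfy $S^2=1$, and their rank divides $\dim H_2$, since the dimension of a Hopf algebra is divisible by that of any Hopf subalgebra \cite{NZ}. By $(*)$, their reductions are semisimple and cosemisimple. So Theorem \ref{hopf} gives $\theta(\widetilde H_1)=A_2$.
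\end{proof}

\section{Lifts of fusion categories}

\subsection{Ocneanu rigidity}

The role of Lemma \ref{der} is played by the vanishing of the Davydov--Yetter cohomology in degrees $1$ and $2$. Written out, with associativity constraints and tensor structures suppressed, it says the following.

\begin{theorem}[\cite{ENO}, Theorem 2.27 and Section 9]\label{ocn}
Suppose that the fusion categories $\C,\D$ over $k$ are separable.

(i) Let $F:\C\to\D$ be a tensor functor. If a natural endomorphism $x$ of $F$ satisfies $x_{X\otimes Y}=x_X\otimes1+1\otimes x_Y$, then $x=0$.

(ii) Let $x_{X,Y}\in\End(X\otimes Y)$ be natural in $X,Y\in\C$, and suppose that
\begin{equation}\label{cocycle}
x_{X,Y}\otimes1+x_{X\otimes Y,U}=1\otimes x_{Y,U}+x_{X,Y\otimes U}
\end{equation}
for all $X,Y,U$. Then $x_{X,Y}=b_X\otimes1+1\otimes b_Y-b_{X\otimes Y}$ for some natural endomorphism $b$ of the identity functor.
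\end{theorem}

\subsection{Faithfulness and integrality}

Fix the fusion rules of a fusion category, with simple objects $X_i$ and duality $i\mapsto i^*$. Over each of the rings $k,W,O,\Kb$, consider the category of finite direct sums of the $X_i$, with tensor product
$$
X_i\otimes X_j=\bigoplus_m E_{ij}^m\otimes X_m .
$$
Here the $E_{ij}^m$ are free modules whose ranks are given by the fusion rules. To make this category monoidal is to give isomorphisms
$$
\Phi_{ijl}^s:\ \bigoplus_m E_{ij}^m\otimes E_{ml}^s\longrightarrow\bigoplus_n E_{jl}^n\otimes E_{in}^s
$$
satisfying the pentagon equation. We follow \cite{EGNO}, Definitions 2.1.1 and 2.4.1, under which the unit imposes no further equations, either on $\Phi$ or on tensor functors.

Let $V$ be the space of pairs $(\Phi,\Phi')$, where $\Phi$ is any family of linear maps as above and $\Phi'$ is any family in the opposite direction. A monoidal structure is recorded by the vector $(\Phi,\Phi^{-1})$. Let $G=\prod_{i,j,m}GL(E_{ij}^m)$. An element $g\in G$ with $gv_1=v_2$ is the same as a tensor structure on the identity functor, making it an equivalence between the monoidal categories recorded by $v_1$ and $v_2$.

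Define $P$ by letting $z^P$ act on $E_{ij}^m$ by the scalar $z_iz_jz_m^{-1}$. This acts on the source and target of $\Phi_{ijl}^s$ by the same scalar $z_iz_jz_lz_s^{-1}$, hence trivially on $V$. So we are in the setting of Subsection \ref{setting}. Note that $g$ and $gz^P$ define isomorphic tensor functors, the isomorphism being given by the scalars $z_i$ on the $X_i$.

\begin{lemma}\label{good}
If $v\in V(W)$ records the lift of a separable fusion category $\C$ over $k$, then the orbit of $v$ is good.
\end{lemma}

\begin{proof}
An integral point $u$ of the orbit records a monoidal category over $O$, which becomes equivalent to $\widehat\C$ over $\Kb$. We first check that $u^0$ records a separable fusion category.

In the category recorded by $u$, choose generators
$$
c_i\in\Hom(\one,X_i\otimes X_{i^*}),\qquad e_i\in\Hom(X_{i^*}\otimes X_i,\one)
$$
of these free $O$-modules of rank one, such that $e_{i^*}c_i=1$. Let $a_i\in O$ be the scalar by which $(1\otimes e_i)(c_i\otimes1)$ acts on $X_i$. Over $\Kb$ the object $X_{i^*}$ is dual to $X_i$, with coevaluation and evaluation proportional to $c_i$ and $e_i$. So $a_i\ne0$, and we may take $\mathrm{coev}_i=c_i$ and $\mathrm{ev}_i=a_i^{-1}e_i$. The squared norm of $X_i$ (\cite{ENO}, Subsection 2.1) is then
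$$
|X_i|^2=(\mathrm{ev}_{i^*}\circ\mathrm{coev}_i)(\mathrm{ev}_i\circ\mathrm{coev}_{i^*})=(a_ia_{i^*})^{-1}.
$$
Squared norms are preserved by tensor equivalences. Hence this number is the squared norm of $X_i$ in $\widetilde\C$, which lies in $W$ and reduces to the squared norm of $X_i$ in $\C$. It follows that all the $a_i$ are units, so $\mathrm{ev}_i$ and $\mathrm{coev}_i$ are defined over $O$. Thus the category recorded by $u^0$ is rigid, and has the same squared norms as $\C$. Their sum is the global dimension, so this category is separable.

Now $\g=\prod\End(E_{ij}^m)$ is the space of natural endomorphisms $x_{X,Y}$ of the tensor product functor over $k$, and $x$ annihilates $u^0$ exactly when \eqref{cocycle} holds. By Theorem \ref{ocn}(ii), such an $x$ acts on $E_{ij}^m$ by $b_i+b_j-b_m$ for some scalars $b_i$. So the annihilator is $\z$.
\end{proof}

\begin{theorem}[\cite{E}, Theorems 4.1, 4.6]\label{cat}
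Suppose that the (braided, symmetric) fusion categories $\C_1,\C_2$ over $k$ are separable. Then every (braided) tensor equivalence $F:\widehat\C_1\to\widehat\C_2$ is isomorphic to the lift of a (braided) tensor equivalence $\C_1\to\C_2$. In particular, categories with equivalent lifts are equivalent.
\end{theorem}

\begin{proof}
Label the simple objects so that $F(X_i)\cong X_i$. Then the two categories have the same fusion rules. After a choice of $W$-bases in the multiplicity spaces, $\widetilde\C_1$ and $\widetilde\C_2$ are recorded by vectors $v_1,v_2\in V(W)$, and $F$ is isomorphic to the equivalence given by some $g\in G(\Kb)$ with $gv_1=v_2$. By Lemma \ref{good} and Proposition \ref{main}, $g=hz^P$ with $h\in G(W)$. So $F$ is isomorphic to the base change of the equivalence $\widetilde\C_1\to\widetilde\C_2$ given by $h$. The latter is the lift of the equivalence given by $h^0$.

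If $F$ is braided, so is every tensor functor isomorphic to it. Thus $h$ is compatible with the braidings over $\Kb$, hence over $W$, and so $h^0$ is compatible with them over $k$. This covers the braided and symmetric cases.
\end{proof}

\subsection{Tensor functors}

\begin{theorem}[\cite{E}, Theorem 4.9]\label{fun}
Let $F_1,F_2:\C\to\D$ be (braided) tensor functors between separable (braided, symmetric) fusion categories over $k$. Then every isomorphism of tensor functors $g:\widehat F_1\to\widehat F_2$ is defined over $W$, together with its inverse. So it is the lift of an isomorphism $F_1\to F_2$.
\end{theorem}

\begin{proof}
Braidings play no role in the definition of an isomorphism of functors, so we ignore them. Let $X_i$ and $Y_a$ be the simple objects of $\C$ and $\D$. The free $W$-module $\Hom(Y_a,\widetilde F_j(X_i))$ has the same rank for $j=1,2$. Choosing bases, we identify these two modules with one module $E_i^a$. Then $\widetilde F_1$ and $\widetilde F_2$ have the same underlying linear functor $F$, whose automorphism group is $G=\prod_{i,a}GL(E_i^a)$.

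Take $r=0$, and let $V$ be the space of pairs $(J,J')$ of natural transformations from $F(X)\otimes F(Y)$ to $F(X\otimes Y)$ and back. The components of $J$ are linear maps
$$
\bigoplus_{a,b}E_i^a\otimes E_j^b\otimes\Hom(Y_c,Y_a\otimes Y_b)\longrightarrow\bigoplus_m\Hom(X_m,X_i\otimes X_j)\otimes E_m^c .
$$
Here the Hom spaces are free $W$-modules on which $G$ acts trivially, so $V$ has the form required in Subsection \ref{setting}. The two tensor structures on $F$, with their inverses, give vectors $v_1,v_2\in V(W)$ with $gv_1=v_2$.

An integral point $u$ of the orbit of $v_1$ is a tensor structure on $F$ over $O$. Hence $u^0$ defines a tensor functor $\C\to\D$, and its annihilator in $\g$ is zero by Theorem \ref{ocn}(i). So the orbit is good, and $g\in G(W)$ by Proposition \ref{main}.
\end{proof}

\begin{corollary}[\cite{E}, Corollary 4.11]
If $\C$ is a separable (braided, symmetric) fusion category over $k$, then lifting identifies the groups of isomorphism classes of (braided) tensor autoequivalences of $\C$ and of $\widehat\C$.
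\end{corollary}

\begin{proof}
Lifting is onto by Theorem \ref{cat}, and one-to-one by Theorem \ref{fun}.
\end{proof}

\begin{remark}
The vanishing theorem of \cite{ENO} also covers separable multifusion categories. Hence Lemma \ref{good} and Theorem \ref{cat} hold for them with the same proofs, if the equation $e_{i^*}c_i=1$ is read on the appropriate simple summand of $\one$. In Theorem \ref{fun} one must then take $Z$ to consist of the automorphisms $f\otimes1_{F(X)}\otimes f^{-1}$ with $f\in\Aut(\one)$, which account for the coboundaries in degree $1$. The conclusion is that $g$ is a lift up to such an automorphism, so that again $F_1\cong F_2$.
\end{remark}

\end{document}
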